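\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{\boldmath NNLO QCD Matching for Semi-Leptonic $B$ Decays with Scalar Leptoquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar leptoquarks (LQs) generate 2-quark-2-lepton operators at tree level, and the corresponding Wilson coefficients are known to one loop. We calculate the two-loop, $O(\alpha_s^2)$, matching in closed form for the vector, scalar and tensor operators of all five scalar LQ representations. The result includes LQ loops and a flavour-singlet term which first appears at this order. An operator identity reduces the problem to a short list of vacuum integrals, which we give in $d$ dimensions for an arbitrary Dirac structure. For a pole mass of 1~TeV the enhancement of the vector coefficients over the tree-level value grows from 7.9\% to 9.4\%, which lies outside the NLO scale-variation band. Almost all of this shift is due to the definition of the mass. With the $\overline{\rm MS}$ mass the two-loop terms are at the per mille level or below.
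\end{abstract}

\maketitle

\section{Introduction}

The tensions that remain in $b\to c\tau\nu$ and $b\to s\ell^+\ell^-$ data~\cite{Capdevila} continue to motivate leptoquarks (LQs)~\cite{BRW,Dorsner}. Flavour observables measure the Wilson coefficients of semi-leptonic operators, whereas the LHC constrains the LQ mass and couplings. The matching calculation connects the two and therefore limits the accuracy of any comparison between them.

The $O(\alpha_s)$ matching was obtained by Aebischer, Crivellin and Greub~\cite{ACG}, who found an 8\% enhancement of the vector operators induced by scalar LQs. The complete one-loop matching on the SM effective field theory followed, first for $S_1$ and $S_3$~\cite{GMV} and then for all scalar LQs~\cite{DM}. The one-loop Fierz relations involved were systematized in Refs.~\cite{AP,Evan}, and corrections from large LQ Yukawa couplings were studied in Ref.~\cite{BCN}. At two loops one knows the running of the LQ couplings~\cite{BC} and of the effective operators~\cite{SMEFT2,ADMPV}, as well as the first QCD correction to the loop-induced $\Delta F=2$ coefficients~\cite{CFV}. To our knowledge, the matching on the semi-leptonic operators has not been calculated beyond one loop.

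Here we provide its $O(\alpha_s^2)$ term for scalar LQs. We do not treat vector LQs, whose matching depends on the UV completion already at one loop~\cite{ACG,FIKS}. Section~\ref{setup} fixes the conventions, Sec.~\ref{calc} contains the calculation and its checks, and Sec.~\ref{impact} discusses the size of the corrections.

\section{Setup}\label{setup}

We consider QCD with $n_f$ massless quarks and $n_s$ complex colour-triplet scalars $\Phi$ of common mass $m$. For a weak singlet, doublet or triplet one has $n_s=1,2,3$. Each component couples as
\begin{equation}
L_{q\ell}=\bar q\,\chi\,\Phi+{\rm h.c.}\,,\qquad \chi=(\Gamma_LP_L+\Gamma_RP_R)\,\ell\,,
\end{equation}
with flavour indices suppressed. Since $\ell$ may be a charge-conjugated field, this covers all five representations. We work at second order in $\Gamma_{L,R}$ and neglect electroweak, Higgs and diquark couplings. Quartic LQ couplings need a counterterm at $O(\alpha_s^2)$. We include it and set the renormalized quartic couplings to zero at the scale $\mu=m$.

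The effective Lagrangian is written in the ``SM basis'' of Ref.~\cite{ACG},
\begin{equation}
L_{\rm eff}=C_S^{AB}\,\bar qP_Aq\,\bar\ell P_B\ell+C_V^{AB}\,\bar q\gamma^\mu P_Aq\,\bar\ell\gamma_\mu P_B\ell+C_T^A\,\bar q\sigma^{\mu\nu}P_Aq\,\bar\ell\sigma_{\mu\nu}P_A\ell\,,
\end{equation}
with $A,B=L,R$. At tree level
\begin{equation}
C_V^{LR}=-\frac{|\Gamma_R|^2}{2m^2}\,,\qquad C_S^{LL}=4C_T^L=-\frac{\Gamma_L\Gamma_R^*}{2m^2}\,,
\label{tree}
\end{equation}
and likewise for $L\leftrightarrow R$. We label $S,V,T$ by $n=0,1,2$ and define
\begin{equation}
C_n(\mu)=C_n^{\rm tree}\big(\Gamma(\mu),m(\mu)\big)\,R_n\,.
\end{equation}
Operators and parameters are renormalized in the $\overline{\rm MS}$ scheme in $d=4-2\ep$ dimensions, with anticommuting $\gamma_5$ on open quark lines. The expansion parameter $a=\alpha_s(\mu)/(4\pi)$ is the coupling of the effective theory, so that $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$. We abbreviate
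\begin{equation}
d_j=d-j\,,\qquad \zeta_2=\frac{\pi^2}{6}\,,\qquad \Omega=\sqrt3\,{\rm Cl}_2(\pi/3)=1.75793\ldots
\end{equation}

\section{Calculation and Results}\label{calc}

We match the quark-lepton scattering amplitude at vanishing external momenta. Apart from the singlet diagrams of Sec.~\ref{singlet}, each diagram contains one open colour line $q\to\Phi\to q$. It has the form $\bar u\,\mathcal S'\chi\bar\chi\,\mathcal S\,u$, where $\mathcal S$ and $\mathcal S'$ contain an even number of $\gamma$ matrices.

The matrix $\chi\bar\chi$ can be expanded in the antisymmetrized products $\gamma^{(n)}$ of $n=0,1,2$ Dirac matrices, times chiral projectors which commute with $\mathcal S$ and $\mathcal S'$. This Fierz transformation may be done before the loop integration. Indeed, subgraphs containing both Yukawa vertices have no overall UV divergence, so the counterterms of the Lagrangian render the off-shell Green function finite whatever is inserted between $\mathcal S'$ and $\mathcal S$. We are thus matching on the currents $\bar q\gamma^{(n)}q$. These renormalize multiplicatively, and no evanescent operators arise.

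We keep $n$ arbitrary, as Broadhurst and Grozin did for heavy-light currents~\cite{BG}. Let $\mathcal S_r$ be the antisymmetric rank-$r$ part of $\mathcal S$ and $\langle\dots\rangle=\frac14{\rm tr}(\dots)$. A vacuum integral can only pair equal ranks, and at two loops there are at most eight $\gamma$ matrices. Under the integral we therefore have
\begin{equation}
\mathcal S'\gamma^{(n)}\mathcal S\to\gamma^{(n)}\left[\langle\mathcal S_0'\mathcal S_0\rangle+x\,\langle\mathcal S_2'\mathcal S_2\rangle+y\,\langle\mathcal S_4'\mathcal S_4\rangle\right].
\end{equation}
Here $x$ and $y$ are the eigenvalues of the contraction $\gamma^{(r)}\gamma^{(n)}\gamma_{(r)}$ for $r=2$ and $4$, normalized to $n=0$. With $\eta=d-2n$ they read
\begin{equation}
x=\frac{\eta^2-d}{d\,d_1}\,,\qquad y=\frac{\eta^4-(6d-8)\eta^2+3d\,d_2}{d\,d_1d_2d_3}\,.
\label{xy}
\end{equation}

\subsection{Calculation in the Full Theory}

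We use Euclidean momenta and set the bare mass to one. The bare amplitude divided by its tree-level value is $1+a_0A_1+a_0^2A_2$. The loop momenta are $k$, $l$ and $p=k+l$, and
\begin{equation}
D_k=k^2+1\,,\qquad c=k\cdot l\,,\qquad \Delta=k^2l^2-c^2\,.
\end{equation}
The symbol $\int$ stands for $e^{\gamma_E\ep}\int d^dk/\pi^{d/2}$ for each loop. All diagrams reduce to the known integrals~\cite{DT}
\begin{equation}
\begin{aligned}
I_0&=\int\frac1{D_k}=-\frac1\ep-1-\Big(1+\frac{\zeta_2}{2}\Big)\ep+O(\ep^2)\,,\\
I_1&=\int\frac1{k^2l^2D_p}=-\frac1{2\ep^2}-\frac3{2\ep}-\frac72-\frac32\zeta_2+O(\ep)\,,\\
I_2&=\int\frac1{l^2D_kD_p}=-\frac{d_2}{2d_3}I_0^2\,,\\
I_3&=\int\frac1{D_kD_lD_p}=-\frac3{2\ep^2}-\frac9{2\ep}-\frac{21}2-\frac32\zeta_2+2\Omega+O(\ep)\,.
\end{aligned}
\end{equation}

\subsubsection{Reduction of the diagrams}

Consider the colour line in a gluon background, with covariant momentum $\Pi_\mu$. Let $\psi$ be the solution of $\slashed\Pi\psi=0$ that reduces to the constant spinor $u$ without background. As in the second-order formalism for fermions~\cite{Morgan}, it obeys $\Pi^2\psi=\Sigma\psi$ with $\Sigma=-\frac14[\gamma^\mu,\gamma^\nu][\Pi_\mu,\Pi_\nu]$. Using $(z+1)^{-1}=1-z+z(z+1)^{-1}z$ for the LQ propagator gives
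\begin{equation}
\bar\psi\,\frac{\gamma^{(n)}}{\Pi^2+1}\,\psi=\bar\psi\gamma^{(n)}\psi-\bar\psi\gamma^{(n)}\Sigma\psi+\bar J\,\frac{\gamma^{(n)}}{\Pi^2+1}\,J\,,\qquad J=\Sigma\psi\,,\quad\bar J=\bar\psi\Sigma\,.
\label{identity}
\end{equation}
The first two terms contain no massive propagator, so their loop corrections are scaleless unless there is a closed LQ loop. All other diagrams are accounted for by the last term, which has a field strength at each Yukawa vertex.

Write $\Pi^2=p^2-\mathcal V$, so that $\psi=u+p^{-2}(\mathcal V+\Sigma)\psi$. A gluon with momentum $k_i$ and polarization $e_i$ entering a line of momentum $q$ gives
\begin{equation}
\mathcal V\to(2q+k_i)\cdot e_i\,,\qquad \Sigma\to F_i=k_i\wedge e_i\equiv\tfrac12[\slashed k_i,\slashed e_i]\,.
\end{equation}
Two adjacent gluons also have the contact terms $\mathcal V\to-e_2\cdot e_1$ and $\Sigma\to-e_2\wedge e_1$. We number the gluon ends along the line and use Landau gauge, $k_i\cdot e_i=0$. Then
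\begin{equation}
\begin{aligned}
J(1)&=F_1\,,\qquad J(1,2)=\frac{F_2F_1}{k_1^2}-e_2\wedge e_1\,,\\
J(1,2,3)&=\frac{F_3}{(k_1+k_2)^2}\left[\frac{(2k_1\cdot e_2+F_2)F_1}{k_1^2}-\slashed e_2\slashed e_1\right]-\frac{(e_3\wedge e_2)F_1}{k_1^2}\,,
\end{aligned}
\end{equation}
and, at the outgoing end, $\bar J(4)=F_4$ and $\bar J(3,4)=F_4F_3/k_4^2-e_4\wedge e_3$. At one loop a single term survives,
\begin{equation}
A_1=C_F\,d_1\,x\,I_0\,.
\label{A1}
\end{equation}

At two loops the four gluon ends can be paired in three ways. The pairing (12)(34) vanishes, because it contains either a scaleless integral, an odd integrand or $k\wedge k$. The nested pairing $N=(14)(23)$ has colour factor $C_F^2$, and the crossed pairing $X=(13)(24)$ has $C_F(C_F-C_A/2)$. A three-gluon vertex gives $-\frac12C_FC_A$ times $(e_1\cdot e_2)(k_1-k_2)\cdot e_3+\text{cyclic}$, and we call these diagrams $Y$. With $E$ and $H$ denoting the massless and the LQ vacuum polarization,
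\begin{equation}
A_2=C_F\Big[C_F(N+X)-\frac{C_A}{2}(X+Y)+E+T_Fn_sH\Big]\,.
\end{equation}

\subsubsection{Two-loop integrals}

Let $e$ and $f$ be the polarizations of the gluons $k$ and $l$, and let $b=f\wedge e$. We decompose $(l\wedge f)(k\wedge e)=\sigma+\kappa+Q$ into ranks 0, 2 and 4:
\begin{equation}
\begin{aligned}
\sigma&=(l\cdot e)(k\cdot f)-c\,(e\cdot f)\,,\qquad Q=l\wedge f\wedge k\wedge e\,,\\
\kappa&=(k\cdot f)\,l\wedge e-(e\cdot f)\,l\wedge k-c\,b+(l\cdot e)\,f\wedge k\,.
\end{aligned}
\end{equation}
Since $\kappa$ is half the commutator of $l\wedge f$ and $k\wedge e$, its trace with either of them vanishes. Each gluon has one polarization in the plane of $k$ and $l$, and $d_2$ polarizations orthogonal to it. Summing over them gives
\begin{equation}
\begin{aligned}
\sigma^2&=d_1k^2l^2-d_2\Delta\,,&\langle\kappa^2\rangle&=-d_2(d_1k^2l^2-d_4\Delta)\,,&\langle Q^2\rangle&=d_2d_3\Delta\,,\\
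(e\cdot f)\,\sigma&=-d_1c\,,&\langle b^2\rangle&=-d_1d_2-\Delta/(k^2l^2)\,,&\langle\kappa b\rangle&=d_1d_2c\,.
\end{aligned}
\end{equation}

After the partial fractioning $1/(k^2D_k)=1/k^2-1/D_k$, three rules suffice for the integration. Note that $4\Delta=2k^2l^2+2k^2p^2+2l^2p^2-k^4-l^4-p^4$ is symmetric in the three momenta.

(i) In a massless bubble $1/(k^2l^2)$ at fixed $p$, the standard one-loop formula~\cite{Grozin} allows the replacements
\begin{equation}
c\to\frac{p^2}{2}\,,\quad\frac c{k^2}\to-\frac{d_2}2\,,\quad\frac\Delta{k^2}\to\frac{d_1p^2}4\,,\quad\frac\Delta{k^4}\to-\frac{d_1d_2}8\,,\quad\frac\Delta{k^2l^2}\to-\frac{d_1d_4}4\,.
\end{equation}
In integer powers of $p^2$ multiplying $1/D_p$ one can then set $p^2=-1$.

(ii) The integrals $U_j=\int(l^2)^{-j}/(D_kD_p)$ are products of $\Gamma$ functions, with $U_0=I_0^2$ and $U_1=I_2$. They satisfy
\begin{equation}
U_{j+1}=-\frac{d-j-2}{2(d-2j-3)}\,U_j\,,\qquad\int\frac{4\Delta}{(l^2)^{j+1}D_kD_p}=-U_{j-1}-4U_j\,.
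\end{equation}
A squared massive propagator is obtained by differentiating with respect to the mass.

(iii) The integral of $4\Delta$ over three simple propagators equals $-I_1$, $-2I_0^2$ or $3I_3-3I_0^2$ if one, two or three of them are massive.

We label each contribution by the numbers of gluon ends in $J$, on the LQ propagator and in $\bar J$. Including mirror images, we obtain
\begin{align}
N_{121}&=x\,d_1\int\frac{4\Delta}{l^4D_k^2D_p}=x\,d_1^2I_2\,,\\
X_{121}&=-x\int\frac{4\Delta}{k^2l^2D_kD_lD_p}=x\,(I_1-I_0^2-3I_3)\,,\\
X_{211}&=-N_{211}=x\,d_1\int\frac{4\Delta}{k^2l^4D_kD_p}=-x\,d_1^2\Big(I_1+\frac{I_0^2}{d_3}\Big)\,,\\
N_{301}&=2x\int\frac{d_1^2\,(l^2+c)}{k^2l^2p^2D_k}=-x\,d_1^2I_1\,,\\
X_{301}&=2x\int\frac{2d_2d_4\Delta/l^2-d_1d_3(k^2+c)}{k^2l^2p^2D_k}=x\,d_1(d_2d_4-d_3)I_1\,,\\
N_{202}&=\int\frac1{k^2l^2D_p}\left[\frac{\sigma^2+y\langle Q^2\rangle}{k^4}-x\Big\langle\Big(\frac\kappa{k^2}-b\Big)^2\Big\rangle\right]\nonumber\\
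&=d_1I_1\left[\frac{d_2^2}8(1-d_3y)+x\Big(\frac{d_2^2d_4}8-d_2^2+\frac{3d-4}4\Big)\right],\\
X_{202}&=\int\frac1{k^2l^2D_p}\left[\frac{\sigma^2+y\langle Q^2\rangle}{k^2l^2}+x\Big\langle\Big(\frac\kappa{l^2}-b\Big)\Big(\frac\kappa{k^2}-b\Big)\Big\rangle\right]\nonumber\\
&=d_1I_1\left[1+\frac{d_2d_4}4(1-d_3y)+x\Big(d_2d_3-\frac{d_2d_4^2}4-\frac{3d-4}4\Big)\right],\\
Y_{111}&=-2x\int\frac{\Delta\,[d_1(k^2+p^2)-d_3l^2]}{k^2l^4p^2D_kD_p}=x\,d_2\Big[(d+1)I_1+\frac{4I_0^2}{d_3}\Big]\,,\\
Y_{201}&=2x\int\frac{\Delta}{k^2l^2p^2D_p}\left[\frac{k^2+l^2+p^2}{k^2l^2}+\frac{2d_2}{l^2}-\frac{4d_2}{k^2}\right]=\frac x2\,d_1(10-3d)I_1\,.
\end{align}
The seagull vertex on the LQ line gives a scaleless term in $N_{121}$ and an odd integrand in $X_{121}$. Inserting the massless one-loop gluon self-energy~\cite{Grozin} into \eq{A1} yields
\begin{equation}
E=x\,I_1\Big[\frac{7d^2-19d+16}{8}\,C_A-2d_2T_Fn_f\Big]\,.
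\end{equation}

For the closed LQ loop we use the left-hand side of \eq{identity} directly. The loop multiplies the gluon propagator by $-T_Fn_s\,w/(d_1k^2)$, where
\begin{equation}
w=(k^2+4)\int_l\frac1{D_lD_p}+2d_2I_0\,.
\end{equation}
A single transverse gluon decouples from a LQ of zero momentum. Hence only the box, the seagull self-energy of the LQ and the LSZ factor of the quarks contribute. In this order,
\begin{equation}
H=\int\frac{w}{k^2}\left[-\frac{x}{k^4D_k}+\frac1{k^2}+\frac{d_4}{d\,k^4}\right]=-x\,(W_1-W_2+W_3)+W_2+\frac{d_4}dW_3\,,
\end{equation}
with
\begin{equation}
W_1=\int\frac{w}{k^2D_k}=-3I_3-\frac{2d_2^2}{d_3}I_0^2\,,\quad
W_2=U_1+4U_2=\frac{d_1d_2I_0^2}{2d_3d_5}\,,\quad
W_3=U_2+4U_3=-\frac{d_1d_2I_0^2}{4d_5d_7}\,.
\end{equation}

Collecting colour factors, $A_2=C_F(C_Ff_F+C_Af_A+T_Fn_ff_f+T_Fn_sH)$ with
\begin{equation}
\begin{aligned}
f_F&=\frac{d_1I_1}8\left[3d^2-16d+28-d_2d_8d_{10}\,x-d_2d_3(3d-10)\,y\right]+x\left(I_1+d_1^2I_2-3I_3-I_0^2\right),\\
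f_A&=\frac{I_1}8\left[-d_1(d^2-6d+12)+(d^4-19d^3+114d^2-236d+148)\,x+d_1d_2d_3d_4\,y\right]+\frac x2\left(3I_3+d_2I_0^2\right),\\
f_f&=-2d_2\,x\,I_1\,.
\end{aligned}
\label{bare}
\end{equation}
These expressions are exact in $d$ and $n$. Their expansions are given in Table~\ref{laurent}.

\begin{table}[t]
\renewcommand{\arraystretch}{1.35}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & coefficient of & $\ep^{-2}$ & $\ep^{-1}$ & $\ep^0$\\ \hline
$f_F$ & $1$ & $-9/4$ & $-9/4$ & $-13/2-27\zeta_2/4$\\
 & $x$ & $3$ & $29/2$ & $59/2+20\zeta_2-6\Omega$\\
 & $y$ & $3/4$ & $-11/4$ & $3/2+9\zeta_2/4$\\ \hline
$f_A$ & $1$ & $3/4$ & $1$ & $11/4+9\zeta_2/4$\\
 & $x$ & $-11/2$ & $-16$ & $-65/2-14\zeta_2+3\Omega$\\
 & $y$ & $0$ & $3/4$ & $-1/2$\\ \hline
$f_f$ & $x$ & $2$ & $4$ & $8+6\zeta_2$\\ \hline
$H$ & $1$ & $-3$ & $-3/4$ & $-323/24-3\zeta_2$\\
 & $x$ & $1$ & $1/3$ & $-89/9+\zeta_2+6\Omega$
\end{tabular}
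\end{ruledtabular}
\caption{Laurent coefficients of the bare two-loop amplitude, with $x$ and $y$ left unexpanded.}
\label{laurent}
\end{table}

As a check, we evaluated the diagrams without LQ loops also in Feynman gauge. There
\begin{equation}
X_{211}=-N_{211}=-x\,d_1\Big(I_1+\frac{d_1I_0^2}{d_3}\Big),\quad Y_{111}=x\,d_2\Big(2I_1+\frac{4I_0^2}{d_3}\Big),\quad Y_{201}=x\,d_1(14-4d)I_1\,.
\end{equation}
In addition, $(3d-4)/4$ becomes $2$ in $N_{202}$ and $X_{202}$, and the coefficient of $C_A$ in $E$ becomes $(3d-2)/2$. These changes cancel in \eq{bare} for every $d$.

\subsection{Effective Theory and Matching}

All loops of the effective theory are scaleless, so the bare amplitude above is the bare Wilson coefficient. We denote by $Z_n$, $Z_\Gamma$ and $Z_m$ the ratios of bare to renormalized values of $C_n$, of the product of two Yukawa couplings and of $m^2$. For each of these quantities we write the logarithmic derivative with respect to $\mu^2$ as $-a\gamma^{(0)}-a^2\gamma^{(1)}$, using the coupling of the respective theory. One has $\gamma_V=0$ and~\cite{BG,MV,LWX}
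\begin{equation}
\begin{aligned}
\gamma_S^{(0)}&=3C_F\,,&\gamma_S^{(1)}&=C_F\big(\tfrac32C_F+\tfrac{97}6C_A-\tfrac{10}3T_Fn_f\big)\,,\\
\gamma_T^{(0)}&=-C_F\,,&\gamma_T^{(1)}&=C_F\big(\tfrac{19}2C_F-\tfrac{257}{18}C_A+\tfrac{26}9T_Fn_f\big)\,,\\
\gamma_\Gamma^{(0)}&=3C_F\,,&\gamma_\Gamma^{(1)}&=C_F\big(6C_F+\tfrac{47}{12}C_A-\tfrac43T_Fn_f-\tfrac43T_Fn_s\big)\,,\\
\gamma_m^{(0)}&=3C_F\,,&\gamma_m^{(1)}&=C_F\big(-\tfrac52C_F+\tfrac{143}{12}C_A-\tfrac{10}3T_Fn_f-\tfrac{71}6T_Fn_s\big)\,.
\end{aligned}
\label{gammas}
\end{equation}

Three counterterms enter one-loop graphs. We take $\mu=m$.

First, $A_1$ carries the bare mass factor $(m_0^2/\mu^2)^{-\ep}=1+3C_Fa$. Second, the bare coupling of the full theory is related to $a$ by charge renormalization and by the LQ vacuum polarization at zero momentum. Together, these two effects multiply $aA_1$ by $1+a\,z$ with
\begin{equation}
z=3C_F-\frac{\beta_0}\ep+\frac{T_Fn_s}3\Big(\frac1\ep+\frac{\zeta_2}2\ep\Big)\,.
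\end{equation}
Third, the gluon loop in the Landau-gauge effective potential requires the counterterm
\begin{equation}
\delta V=\frac{3g_s^4}{64\pi^2\ep}\big(\Phi^\dagger\{T^a,T^b\}\Phi\big)^2\,.
\end{equation}
Closing two of its legs shifts the squared mass by $6a^2\rho\,I_0/\ep$, where $\rho=C_F(C_F-C_A/4+T_Fn_s)$.

The logarithm of the matching condition therefore reads
\begin{equation}
\ln R_n+\ln\frac{Z_nZ_m}{Z_\Gamma}=aA_1+a^2\Big[A_2-\frac12A_1^2+zA_1-\frac{6\rho I_0}\ep\Big]\,.
\label{match}
\end{equation}
Up to $O(\ep^2)$, \eq{xy} gives
\begin{equation}
\begin{aligned}
S:&\quad x=1\,,&y&=1\,,\\
V:&\quad x=-\tfrac12\ep-\tfrac14\ep^2\,,&y&=-1-\ep-\tfrac12\ep^2\,,\\
T:&\quad x=-\tfrac13-\tfrac29\ep+\tfrac5{27}\ep^2\,,&y&=1+\tfrac83\ep+\tfrac{28}9\ep^2\,.
\end{aligned}
\end{equation}
Inserting these and Table~\ref{laurent}, we find that the poles on the right-hand side of \eq{match} are
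\begin{equation}
-\frac{a\gamma_n^{(0)}}\ep+a^2\left[\frac{\beta_0\gamma_n^{(0)}+6\rho}{2\ep^2}+\frac{\gamma_\Gamma^{(1)}-\gamma_m^{(1)}-\gamma_n^{(1)}}{2\ep}\right]
\end{equation}
for all three operators and all four colour structures. This is exactly $\ln(Z_nZ_m/Z_\Gamma)$, where the term with $\rho$ arises because the quartic coupling feeds into the running of $m^2$. The two-loop anomalous dimensions were not used on the right-hand side, so the agreement tests the calculation.

The finite parts are our main result. At $\mu=m$, with $m=m(m)$,
\begin{equation}
\ln R_n=a\,r_n^{(1)}+a^2r_n^{(2)}\,,\qquad r_S^{(1)}=-C_F\,,\quad r_V^{(1)}=\tfrac32C_F\,,\quad r_T^{(1)}=C_F\,,
\end{equation}
\begin{equation}
\boxed{\begin{aligned}
\frac{r_V^{(2)}}{C_F}={}&-\Big(\frac{17}4+6\zeta_2\Big)C_F+\Big(\frac{139}{24}+\frac32\zeta_2\Big)C_A-\frac56T_Fn_f-\frac{179}{24}T_Fn_s\,,\\
\frac{r_S^{(2)}}{C_F}={}&\big(24+14\zeta_2-6\Omega\big)C_F-\Big(\frac{337}{12}+7\zeta_2-3\Omega\Big)C_A\\
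&+\Big(\frac{20}3+4\zeta_2\Big)T_Fn_f-\Big(\frac{1273}{72}-6\Omega\Big)T_Fn_s\,,\\
\frac{r_T^{(2)}}{C_F}={}&-\Big(14+\frac{26}3\zeta_2-2\Omega\Big)C_F+\Big(\frac{1741}{108}+\frac{13}3\zeta_2-\Omega\Big)C_A\\
&-\Big(\frac{86}{27}+\frac43\zeta_2\Big)T_Fn_f-\Big(\frac{875}{216}+2\Omega\Big)T_Fn_s\,.
\end{aligned}}
\label{result}
\end{equation}

The cases $n=3,4$ provide a further test. They describe the axial and pseudoscalar currents with a non-anticommuting $\gamma_5$, so $R_3/R_1$ and $R_4/R_0$ must equal the finite factors that convert between the two schemes. Equation~\eqref{match} gives
\begin{equation}
\begin{aligned}
R_3/R_1&=1-4C_Fa+a^2C_F\big(22C_F-\tfrac{107}9C_A+\tfrac49T_Fn_f\big)\,,\\
R_4/R_0&=1-8C_Fa+a^2C_F\big(\tfrac29C_A+\tfrac89T_Fn_f\big)\,,
\end{aligned}
\end{equation}
in agreement with Eqs.~(10) and (15) of Larin~\cite{Larin}.

\subsection{Flavour-Singlet Contribution}\label{singlet}

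If the same quark enters both Yukawa vertices, the colour line can close and couple to any other quark through two gluons of momenta $\pm k$. This does not affect quark-flavour-changing decays, but it completes the matching at $O(\alpha_s^2)$.

The Dirac string in the loop has parts of rank one and three. For transverse gluons the former is proportional to $(e_1\cdot e_2)\slashed k$ and cancels between the two gluon orderings. Hence only the axial current, $n=3$, contributes. The rank-three part is $2\tau\,k\wedge e_1\wedge e_2$ with
\begin{equation}
\tau=\int_l\left[\frac{l^2\,k\cdot p-2d_3\Delta/d_1}{k^2l^4p^2D_l}+\frac{2\Delta}{d_1k^2l^2p^2D_lD_p}\right].
\end{equation}
In the first term both gluons couple to the quark, and in the second one of them couples to the LQ.

The open quark line supplies another factor $k\wedge e_1\wedge e_2/k^2$. The trace, the sum over $d_1d_2$ polarization pairs and the average over the $\binom d3$ components of $\gamma^{(3)}$ turn the two wedge products into $-24k^2/d$. The first term of $\tau$ then integrates to zero by rule (i), and the second gives
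\begin{equation}
A_2^{\rm sing}=-\frac{48}dC_FT_F\int_k\frac{\tau}{k^4}=-\frac{24}dC_FT_F\Big(d_2I_1-\frac{W_2}{d_1}\Big)=C_FT_F\Big(\frac6\ep-3+12\zeta_2\Big)\,.
\end{equation}
In Larin's scheme~\cite{Larin}, the renormalized axial current of one flavour contains the bare singlet current with coefficient $a^2C_FT_F(6/\ep+3)$. The pole agrees with ours, and subtracting this coefficient leaves
\begin{equation}
\delta L_{\rm eff}=3a^2C_FT_F\Big(2\ln\frac{\mu^2}{m^2}-1+2\zeta_2\Big)\sum_B{\rm Tr}\big(C_V^{RB}-C_V^{LB}\big)\sum_q\bar q\gamma^\mu\gamma_5q\;\bar\ell\gamma_\mu P_B\ell\,.
\label{sing}
\end{equation}
The trace runs over the quark flavours of the tree-level coefficients.

\section{Impact and Conclusions}\label{impact}

For three colours and $n_f=6$, \eq{result} becomes
\begin{equation}
\begin{aligned}
R_V&=1+2a+(6.60-4.97\,n_s)\,a^2\,,\\
R_S&=1-\tfrac43a-(18.57+4.76\,n_s)\,a^2\,,\\
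R_T&=1+\tfrac43a+(21.35-5.04\,n_s)\,a^2\,.
\end{aligned}
\end{equation}

Collider searches and Ref.~\cite{ACG} use the pole mass $M$. Martin's general two-loop formula (Sec.~III of Ref.~\cite{Martin}) reduces for our field content and $\mu=m$ to $\ln(M^2/m^2)=7C_Fa+h\,a^2$, where
\begin{equation}
\begin{aligned}
\frac h{C_F}={}&\Big(12\pi^2-16\pi^2\ln2+24\zeta_3-\frac{247}8\Big)C_F+\Big(\frac{1219}{16}-\frac{10\pi^2}3+8\pi^2\ln2-12\zeta_3\Big)C_A\\
&-\Big(\frac{49}2+\frac{4\pi^2}3\Big)T_Fn_f+\Big(\frac{8\pi^2}3-\frac{139}8\Big)T_Fn_s\,.
\end{aligned}
\end{equation}
We define $\hat R_n$ by $C_n(\mu)=C_n^{\rm tree}(\Gamma(\mu),M)\,\hat R_n$, and set $l_\mu=\ln(\mu^2/M^2)$ and $g_n^{(i)}=\gamma_\Gamma^{(i)}-\gamma_n^{(i)}$. At $\mu=m$ we have $\hat R_n=R_nM^2/m^2$ and $l_\mu=-7C_Fa$. The dependence on $\mu$ follows from \eq{gammas}, the coupling of the full theory being $a(1+aT_Fn_sl_\mu/3)$. This gives
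\begin{equation}
\begin{aligned}
\ln\hat R_n={}&a\big(r_n^{(1)}+7C_F+g_n^{(0)}l_\mu\big)+a^2\big(r_n^{(2)}+h+7C_Fg_n^{(0)}\big)\\
&+a^2\big[g_n^{(1)}+\beta_0(r_n^{(1)}+7C_F)\big]l_\mu+\frac{a^2}2\big(\beta_0g_n^{(0)}+C_FT_Fn_s\big)l_\mu^2\,.
\end{aligned}
\label{pole}
\end{equation}
The $O(a)$ terms are $C_F(3l_\mu+17/2)$, $6C_F$ and $C_F(4l_\mu+8)$ for $V$, $S$ and $T$, which reproduces Ref.~\cite{ACG}. The one-loop quartic tadpole is absorbed into $M$. To this order, \eq{pole} is therefore independent of the scale at which the quartic couplings vanish. At $\mu=M$,
\begin{equation}
\begin{aligned}
\hat R_V&=1+\tfrac{34}3a+(302.2+0.99\,n_s)\,a^2\,,\\
\hat R_S&=1+8a+(208.6+1.21\,n_s)\,a^2\,,\\
\hat R_T&=1+\tfrac{32}3a+(323.2+0.92\,n_s)\,a^2\,.
\end{aligned}
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
&\multicolumn{2}{c}{pole mass, $\mu=M$}&\multicolumn{2}{c}{$\overline{\rm MS}$ mass, $\mu=m$}\\
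&$O(\alpha_s)$&$O(\alpha_s^2)$&$O(\alpha_s)$&$O(\alpha_s^2)$\\ \hline
$C_V$&$7.94$&$1.49$&$1.40$&$0.01$\\
$C_S$&$5.60$&$1.03$&$-0.93$&$-0.11$\\
$C_T$&$7.47$&$1.59$&$0.93$&$0.08$
\end{tabular}
\end{ruledtabular}
\caption{Corrections to the Wilson coefficients in per cent of the tree-level value, for $\alpha_s=0.088$ and $n_s=1$.}
\label{numbers}
\end{table}

Table~\ref{numbers} evaluates these formulas for $\alpha_s=0.088$, appropriate for a mass near 1~TeV. With the pole mass the two-loop terms are about one fifth of the one-loop terms and have the same sign. With the $\overline{\rm MS}$ mass they are smaller by roughly an order of magnitude or more. The singlet term of \eq{sing} is $4.5\times10^{-4}$ of the tree-level axial coefficient at $\mu=m$.

Since $\gamma_V=0$, any dependence of $C_V$ on $\mu$ is a truncation effect. Varying $\mu$ between $M/2$ and $2M$ for $n_s=1$, with one-loop running of $\Gamma$ and $\alpha_s$ at NLO and two-loop running at NNLO, gives
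\begin{equation}
\frac{C_V}{C_V^{\rm tree}(\Gamma(M),M)}=1.079^{+0.007}_{-0.010}\ \ (\text{NLO})\,,\qquad 1.094^{+0.002}_{-0.004}\ \ (\text{NNLO})\,.
\end{equation}
The band shrinks by a factor of about three. However, the NLO band does not contain the NNLO value, so scale variation in the pole scheme should be read as a lower bound on the uncertainty. The $\overline{\rm MS}$ mass is the better parameter for low-energy fits.

The ratio of the scalar and tensor coefficients, which is an input to $b\to c\tau\nu$ fits with $S_1$ or $R_2$, does not depend on the Yukawa couplings. At $\mu=M$ we find
\begin{equation}
\frac{C_S}{4C_T}=1-\tfrac83a-(86.1-0.29\,n_s)\,a^2\,,
\end{equation}
which equals $0.977$ for the same input. For charge-conjugated leptons the usual tree-level sign has to be included.

In summary, Eqs.~\eqref{result} and~\eqref{sing} give the complete $O(\alpha_s^2)$ matching of a scalar LQ multiplet on 2-quark-2-lepton operators, at leading order in its Yukawa couplings. They are the initial conditions for NNLL evolution with the known three-loop anomalous dimensions of the quark currents~\cite{Larin,Gracey}. One-loop electroweak and Yukawa corrections~\cite{GMV,DM,BCN} must be added separately and can exceed the terms calculated here. Because the lepton entered only as a colourless source, the result holds equally for kaon, charm and tau decays, for right-handed neutrinos, and for any other light colour-singlet fermion coupled to a quark through a triplet scalar.

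\end{document}
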